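\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\kb}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Vol}{Vol}

\title{On the span of cyclotomic Jones polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Champanerkar and Kofman that links
whose Jones polynomials are cyclotomic and of growing span have unbounded
twist number. The proof shows more: if a diagram has twist number $k$ and all
zeros of its Jones polynomial lie on the unit circle, then the span is at most
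$140\,k^2 9^k$. The only tools are the skein relation for the Kauffman bracket
and the concavity of $\log\lvert\sin\rvert$.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{CK06}, Champanerkar and Kofman studied links whose Jones polynomials
are \emph{cyclotomic}, meaning that their Mahler measure is one. They proved
that twisting pairs of strands at a bounded number of places cannot produce
such polynomials of arbitrarily large span. Their argument uses the
Boyd--Lawton limit theorem for Mahler measure \cite{Lawton}, Boyd's description
of the multivariable polynomials of measure one \cite{Boyd}, and an induction
on the linear relations among the numbers of twists. This note gives an
elementary proof that needs none of these.

A \emph{twist class} of a link diagram $L$ consists of the crossings along a
maximal row of bigons, or of one crossing that meets no bigon. The \emph{twist
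number} $\tau(L)$ counts the twist classes (Lackenby \cite{Lackenby}). As in
\cite{CK06}, where diagrams are obtained by inserting twists at the vertices
of a $4$--valent graph, every component of a diagram is assumed to pass through
a crossing. Example~\ref{free} shows why this convention is needed and what
holds without it. Diagrams need not be connected, reduced or alternating.

\begin{thm}[{Champanerkar--Kofman \cite[Theorem 1.1]{CK06}}]\label{main}
Let $L(1),L(2),\ldots$ be link diagrams whose Jones polynomials are cyclotomic.
If $\spn V_{L(m)}\to\infty$, then $\limsup\tau(L(m))=\infty$.
\end{thm}

We obtain this from an explicit bound, which holds under a weaker hypothesis.

\begin{thm}\label{bound}
If $\tau(L)=k$ and all zeros of $V_L(t)$ in $\C\setminus\{0\}$ lie on the unit
circle, then $\spn V_L\le 140\,k^2 9^k$.
\end{thm}

With Lackenby's volume estimate, this gives a rate of growth in
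\cite[Corollary 1.2]{CK06}. Here $c(L)$ is the crossing number, and $v_3$ is
the volume of the regular ideal tetrahedron.

\begin{cor}\label{volume}
Let $L(1),L(2),\ldots$ be distinct prime alternating links whose Jones
polynomials are cyclotomic. For all large $m$, the link $L(m)$ is hyperbolic
and
\[
\Vol(S^3\setminus L(m))\ \ge\
\frac{v_3}{2}\Bigl(\log_{27}\frac{c(L(m))}{140}-2\Bigr).
\]
In particular, the volumes tend to infinity.
\end{cor}

The proof has two steps. First, $|V_L|$ stays close to $1$ on an arc of the
unit circle around $e^{2\pi i/3}$ whose length depends only on $\tau(L)$.
Second, if all $d$ zeros of $V_L$ are on the circle, then
$\log|V_L(e^{i\theta})|$ has second derivative at most $-d/4$ on this arc.
A function that bends so sharply cannot be nearly constant there unless $d$ is
bounded.

The algebra in the first step comes from \cite{CK06}. The twist expansion of
the bracket and its collapse at $t=e^{2\pi i/3}$ are Proposition~2.1 and
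Lemma~2.4 of that paper; we derive what we need of them in a few lines. Related
expansions appear in \cite{CK05} and in Silver, Stoimenow and Williams
\cite{SSW}, and Stoimenow \cite[Section 9.2]{St} used one to study values of
$V_L$ on the unit circle. The value of $V_L$ at $e^{2\pi i/3}$ goes back to
Jones \cite{Jones}, and Wu and Wang \cite{WW} examined zeros near that point.
The second step is the version for the circle of Laguerre's classical
inequality for polynomials with real zeros. What appears to be new is the
combination of the two steps, and the resulting bound. We know of no earlier
proof of Theorem~\ref{main} other than the original one.

\section{The bracket near a cube root of unity}

Let $\delta=-A^2-A^{-2}$. Write $\one$ for the trivial $2$--strand braid,
$\sigma^{\pm1}$ for the two crossings, and $E$ for the cup--cap tangle. The
Kauffman bracket $\kb{L}$ is computed from the skein relation
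$\sigma^{\pm1}=A^{\pm1}\one+A^{\mp1}E$ and the value $\delta^{c-1}$ on $c$
disjoint circles. In particular, $E^2=\delta E$ inside any bracket. The Jones
polynomial is $V_L(A^{-4})=(-A)^{-3w(L)}\kb{L}$, where $w(L)$ is the writhe
(see \cite[Chapter 3]{Lickorish}).

Put $A=ie^{-i\theta/4}$ with $0<\theta<\pi$. Then
\[
A^{-4}=e^{i\theta},\qquad |V_L(e^{i\theta})|=|\kb{L}|,\qquad
\delta=2\cos(\theta/2)>0,
\]
and $\delta=1$ at $\theta_0=2\pi/3$.

\begin{prop}\label{arc}
For each $k\ge1$ there is $h_k>0$ such that every diagram $L$ with $\tau(L)=k$
satisfies
\[
|V_L(e^{i\theta_0})|=1\qquad\text{and}\qquad
|V_L(e^{i\theta})|\ge\tfrac12\quad\text{for }|\theta-\theta_0|\le h_k.
\]
One can take $h_k=1/(5k\,3^k)$.
\end{prop}

\begin{proof}
The element $p=E/\delta$ is idempotent, and the skein relation reads
\[
\sigma^{\pm1}=A^{\pm1}(\one-p)+(-A^{-3})^{\pm1}p.
\]
The $j$th twist class of $L$ is a word in $\sigma^{\pm1}$. If its exponent sum
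is $n_j$, it therefore equals
\[
A^{n_j}(\one-p)+(-A^{-3})^{n_j}p
=A^{n_j}\Bigl(\one+\frac{x_j-1}{\delta}\,E\Bigr),
\qquad x_j=(-A^{-4})^{n_j}.
\]
For $S\subseteq\{1,\ldots,k\}$, let $c_S$ be the number of circles obtained on
replacing the twist classes in $S$ by $E$ and the others by $\one$. Expanding
at all $k$ classes gives
\[
\kb{L}=A^{n_1+\cdots+n_k}\sum_S a_S\,\delta^{\,c_S-1-|S|},
\qquad a_S=\prod_{j\in S}(x_j-1).
\]
Each circle contains at least one of the $2k$ inserted arcs. Hence
$1\le c_S\le 2k$, and every exponent of $\delta$ lies in $[-2k,2k]$. Since
$|x_j|=1$,
\[
\Bigl|\sum_S a_S\Bigr|=\Bigl|\prod_j x_j\Bigr|=1,\qquad
\sum_S|a_S|=\prod_j\bigl(1+|x_j-1|\bigr)\le3^k.
\]
The triangle inequality now gives
\begin{equation}\label{flat}
\Bigl|\,|V_L(e^{i\theta})|-1\Bigr|\ \le\ 3^k\max_{|r|\le2k}|\delta^r-1|.
\end{equation}
The right side depends only on $k$ and $\theta$, is continuous in $\theta$, and
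vanishes at $\theta_0$. This proves the first assertion.

For the explicit value, let $|\theta-\theta_0|\le h_k=1/(5k\,3^k)\le1/15$. On
this interval $|(\log\delta)'|=\frac12\tan(\theta/2)<1$, so
$|r\log\delta|\le2kh_k\le2/15$ for $|r|\le2k$. As
$|e^y-1|\le\frac54|y|$ for $|y|\le2/15$, the right side of \eqref{flat} is at
most $3^k\cdot\frac54\cdot2kh_k=\frac12$.
\end{proof}

\section{Unit circle preliminaries}

Let $f(t)=b\prod_{j=1}^d(t-\alpha_j)$ with $f(0)\ne0$. The Mahler measure of
$f$, and of any monomial multiple $t^af(t)$, is
$M(f)=|b|\prod_j\max(1,|\alpha_j|)$. Suppose that $f\in\Z[t]$ and $M(f)=1$.
Then $|b|=1$ and each $|\alpha_j|\le1$, while $\prod_j|\alpha_j|=|f(0)|\ge1$.
So all zeros of $f$ lie on the unit circle. We need nothing else about Mahler
measure.

\begin{lemma}\label{concave}
Let $f\in\C[t]$ have degree $d$. Suppose that its zeros all lie on the unit
circle, and that $f(e^{i\theta})\ne0$ for $|\theta-\theta_0|\le h$. Then
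\[
\bigl|f(e^{i(\theta_0-h)})\,f(e^{i(\theta_0+h)})\bigr|
\ \le\ e^{-dh^2/4}\,|f(e^{i\theta_0})|^2.
\]
\end{lemma}

\begin{proof}
Let $b$ be the leading coefficient and
$e^{i\varphi_1},\ldots,e^{i\varphi_d}$ the zeros, with multiplicity. On
$[\theta_0-h,\theta_0+h]$ the function
\[
u(\theta)=\log|f(e^{i\theta})|
=\log|b|+\sum_{j=1}^d\log\Bigl|2\sin\frac{\theta-\varphi_j}{2}\Bigr|
\]
is smooth, and
\[
u''(\theta)=-\frac14\sum_{j=1}^d\csc^2\frac{\theta-\varphi_j}{2}
\ \le\ -\frac d4.
\]
Thus $u(\theta)+d(\theta-\theta_0)^2/8$ is concave, so
$u(\theta_0-h)+u(\theta_0+h)+dh^2/4\le2u(\theta_0)$.
\end{proof}

\section{Cyclotomic Jones polynomials}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bound}]
Let $\tau(L)=k$. Write $V_L(t)=t^af(t)$ with $a\in\frac12\Z$, $f\in\Z[t]$ and
$f(0)\ne0$. Then $d=\deg f$ is the span of $V_L$, and $|f|=|V_L|$ on the unit
circle. If all zeros of $f$ lie on the circle, Proposition~\ref{arc} and
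Lemma~\ref{concave} give $\frac14\le e^{-dh_k^2/4}$. That is,
\[
d\ \le\ \frac{4\log4}{h_k^2}\ =\ (100\log4)\,k^29^k\ <\ 140\,k^29^k.
\]
This is Theorem~\ref{bound}. It applies whenever $V_L$ is cyclotomic, so a
bound on $\tau(L(m))$ gives a bound on $\spn V_{L(m)}$. This proves
Theorem~\ref{main}, and in fact shows that $\tau(L(m))\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{volume}]
Choose a reduced alternating diagram of $L(m)$, with twist number $k_m$. It is
connected and prime, because the link is prime (and so, by convention,
non-split). By the theorem of Kauffman, Murasugi and Thistlethwaite, a link with
a connected reduced alternating diagram has $\spn V_L=c(L)$; see
\cite[Chapter 5]{Lickorish}. Since $k^2\le3^k$, Theorem~\ref{bound} gives
\[
c(L(m))\le140\cdot27^{k_m}.
\]
The links are distinct, so $c(L(m))\to\infty$, and $k_m\ge2$ for large $m$.
A connected prime alternating diagram other than the standard diagram of a
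$(2,n)$--torus link represents a hyperbolic link (Menasco \cite{Menasco}), so
$L(m)$ is then hyperbolic. Finally, a hyperbolic link with a prime alternating
diagram of twist number $k$ has volume at least $v_3(k-2)/2$
\cite[Theorem 1]{Lackenby}.
\end{proof}

\begin{example}\label{free}
The crossingless diagram of the $\ell$--component unlink has no twist classes,
and its Jones polynomial $(-t^{1/2}-t^{-1/2})^{\ell-1}$ is cyclotomic of span
$\ell-1$. So Theorem~\ref{main} cannot allow arbitrarily many circles without
crossings. Their effect is easy to account for: adding one to a nonempty
diagram adds a zero at $-1$ and raises the span by one. Hence, for a diagram
with $\ell$ such circles, Theorem~\ref{bound} holds with the bound
$\ell+140\,k^29^k$.
\end{example}

\begin{example}
For each $N=n^2+n-1$ with $n\ge2$, Mroczkowski \cite{Mr} constructed a prime
knot whose Jones polynomial is $t^{-(N-1)/2}(t^N+1)/(t+1)$. He used
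Theorem~\ref{main} to show that these knots have unbounded twist number. The
polynomial has a zero $e^{i\theta}$ with $|\theta-\theta_0|\le\pi/N$. By
Proposition~\ref{arc} alone, the twist number $k$ of any diagram of this knot
therefore satisfies $5k\,3^k>N/\pi$.
\end{example}

\end{document}
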